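\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\concept}[1]{\textbf{\emph{#1}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\qin}{q_{\mathit{in}}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}

\title{Direct Proofs for Alternating Tree Automata\\ with Qualitative Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the qualitative semantics, a run of a tree automaton may violate the acceptance condition on a null set of branches. The main theorem of Berthon et al.\ on this semantics is that emptiness is undecidable for universal co-Büchi automata. Their proof builds on the undecidability of the value~1 problem and on the theory of probabilistic tree automata.

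We give a short proof that uses neither and starts from the halting problem for two-counter machines. It consists of one explicit ratio of probabilities, the Borel--Cantelli lemmas and Fubini's theorem.

We also give a direct proof of the companion result, that emptiness of alternating Büchi automata is decidable in exponential time. It needs no positionality theorem for infinite arenas and no games of imperfect information.
\end{abstract}

\section{Introduction}

A model of automata on infinite trees is fixed by three decisions: who chooses the transitions, which branches of a run have to be accepting, and what makes a branch accepting. Here the transitions are chosen by two opponents (\emph{alternating} automata) or by the adversary alone (\emph{universal} automata). Almost all branches have to be accepting, which is the \emph{qualitative semantics} of Carayol, Haddad and Serre~\cite{CHS14}. Branches are judged by a Büchi or a co-Büchi condition.

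Berthon et al.~\cite{Source} showed that the last decision determines whether emptiness is decidable. Their proofs are short at the level of trees, but they rest on substantial results about probabilistic automata and stochastic games. The purpose of this paper is to obtain the same theorems from textbook facts only.

\subsection*{Contributions}

The main contribution is a direct proof that emptiness is undecidable for universal co-Büchi automata (Theorem~\ref{thm:undec}). We cut an infinite word into blocks, each listing candidate computations of a counter machine, and we toss a coin at every letter. Depending on its coins, a block may be \emph{green} and it may be \emph{red}. Each correct computation in a block halves the ratio $\Pr(\text{red})/\Pr(\text{green})$, and each incorrect one increases it. So the machine halts exactly when some sequence of blocks almost surely has at least one green block and finitely many red ones. This is a co-Büchi condition. To pass to trees, we let the adversary add bits of his choice, modulo~$2$, to the directions of the branch.

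The second contribution is a direct proof of the exponential-time upper bound for alternating Büchi automata (Theorem~\ref{thm:dec}). From an automaton with $n$ states we build an ordinary non-deterministic Büchi automaton with $3^n$ states. It may accept more trees, but it is empty whenever the given automaton is.

\subsection*{Related Work}

The undecidability proof of~\cite{Source} completes earlier arguments from~\cite{FPS13,Berthon19} and is the end of a chain with four links. Post's correspondence problem is reduced to the cutpoint problem for probabilistic automata; Rote~\cite{Rote24} gives the history and a streamlined three-page proof. An amplification due to Gimbert and Oualhadj~\cite{GO10}, simplified by Fijalkow~\cite{Fijalkow17}, leads to the value~1 problem. A third reduction leads to co-Büchi automata on words. The fourth, to trees, is justified by two auxiliary probabilistic tree automata and by Propositions~43 and~45 of~\cite{CHS14}. We replace the first three links by a single construction with no amplification. For the fourth we keep the tree automaton of~\cite{Source} and prove it correct in a few lines.

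Several ingredients of our construction are borrowed. Testing $m=n$ with coins, through the inequality of arithmetic and geometric means, is the idea of Freivalds~\cite{Freivalds81}. Condon and Lipton~\cite{CL89} applied it to all steps of a counter machine at once (see also~\cite{Rote24}). They need further layers to turn the test into a gap between acceptance probabilities, whereas a ratio is enough for us. Baier, Größer and Bertrand~\cite{BGB12} already oppose a convergence condition to a divergence condition, starting from an automaton with such a gap. Pumping a ratio by concatenation appears in work of Chistikov et al.~\cite{CKMP22}, which starts from the cutpoint problem. Lemma~\ref{lem:balanced} is essentially \cite[Proposition~1]{ACMP18}, and we include its proof. Exchanging the roles of random runs and random branches goes back to~\cite{CHS14}.

For Büchi automata, the proof of~\cite{FPS13,Source} establishes positionality on a class of infinite arenas and then calls an algorithm for stochastic games of imperfect information~\cite{CD14}. Our automaton is a breakpoint construction in the manner of Miyano and Hayashi~\cite{MH84}, close to the obligation sets that Chatterjee and Doyen use inside that algorithm. We combine it with the fixed point for almost-sure reachability of de~Alfaro, Henzinger and Kupferman~\cite{AHK07}. The saving comes from applying both directly to the acceptance game. We do not revisit the positionality theorem or the complexity lower bound of~\cite{Source}.

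\subsection*{Organisation of the Paper}

Section~\ref{sec:prelim} contains the definitions and the classical results we use. Section~\ref{sec:dec} treats Büchi automata. Section~\ref{sec:undec} proves the main theorem and can be read independently of Section~\ref{sec:dec}. Section~\ref{sec:cor} recalls its consequences.

\section{Preliminaries}\label{sec:prelim}

For a finite alphabet $\Sigma$, a \concept{$\Sigma$-tree} is a map $t:\bits^*\to\Sigma$. A \concept{branch} is a sequence $b=b_0b_1\cdots\in\bits^\omega$, and $t[b]=t(\varepsilon)\,t(b_0)\,t(b_0b_1)\cdots$ is the word along it. We write $\oplus$ for bitwise addition modulo~$2$. ``Almost all'' refers to the fair coin-tossing measure $\mu$ on $\bits^\omega$. Given a set $F$ of states, a sequence of states satisfies the \concept{Büchi} condition if it meets $F$ infinitely often, and the \concept{co-Büchi} condition otherwise.

\subsection{Tree Automata with Qualitative Semantics}

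A \concept{tree automaton} has a finite set $Q$ of states, an initial state $\qin$, transitions $\Delta\subseteq Q\times\Sigma\times Q\times Q$ and a set $F\subseteq Q$. We call $(q_0,q_1)$ the \concept{target} of $(q,a,q_0,q_1)$. As in~\cite{Source}, there are no dead-ends: every pair $(q,a)$ has a transition. A \concept{run} over $t$ is a $Q$-tree $\rho$ with $\rho(\varepsilon)=\qin$ and $(\rho(u),t(u),\rho(u0),\rho(u1))\in\Delta$ for all $u$. A \concept{universal} automaton accepts $t$ if, for every run $\rho$ over $t$, the sequence $\rho[b]$ satisfies the acceptance condition for almost all $b$.

In an \concept{alternating} automaton, each state is owned by Éloïse or by Abélard. A tree $t$ defines a game that starts at $(\qin,\varepsilon)$. At position $(q,u)$, the owner of $q$ picks a transition $(q,t(u),q_0,q_1)$, a fair coin picks $i\in\bits$, and the play moves to $(q_i,ui)$. Strategies are pure and may depend on the whole history. The tree is accepted if Éloïse \concept{wins almost surely}, that is, if she has a strategy under which the acceptance condition holds with probability~$1$ against every strategy of Abélard. When Abélard owns all states, his strategies describe the runs, and we recover universal automata.

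For each class of automata, the \concept{emptiness problem} reads as follows.
\begin{center}\fbox{\begin{tabular}{rl}
\textbf{INPUT:} & An automaton $\A$ of the class\\
\textbf{QUESTION:} & Does $\A$ reject every tree?
\end{tabular}}\end{center}

\subsection{Coin Automata on Infinite Words}

A \concept{coin automaton} $\D=(Q,\qin,\delta,F)$ is a deterministic co-Büchi word automaton over $\Sigma\times\bits$, with a total transition function $\delta:Q\times\Sigma\times\bits\to Q$. It reads a word $w\in\Sigma^\omega$ together with a sequence of \concept{coins} $c\in\bits^\omega$. We let
\[
L^{=1}(\D)=\{w\in\Sigma^\omega : \D\text{ accepts }(w,c)\text{ for almost all }c\}.
\]
These are the simple probabilistic co-Büchi automata of~\cite{Source}, with the random choices made explicit.

\subsection{Classical Results}

Besides Fubini's theorem, we use three facts. A \concept{two-counter machine} is a finite program acting on two non-negative counters, which it can increment, decrement when positive, and test for zero.

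\begin{theorem}[\cite{Minsky67}]\label{thm:minsky}
It is undecidable whether a two-counter machine, started with both counters at zero, halts.
\end{theorem}

\begin{theorem}[Borel--Cantelli]\label{thm:bc}
Consider at most countably many independent events, with probabilities $p_j\le\frac12$.
\begin{itemize}
\item[(i)] Almost surely only finitely many occur if, and only if, $\sum_j p_j<\infty$.
\item[(ii)] Almost surely at least one occurs if, and only if, $\sum_j p_j=\infty$.
\end{itemize}
\end{theorem}

Item (i) is the usual statement. For (ii), no event occurs with probability $\prod_j(1-p_j)$, and $4^{-p}\le 1-p\le e^{-p}$ for $0\le p\le\frac12$.

The last fact is needed only in Section~\ref{sec:dec}. An \concept{ordinary} Büchi tree automaton may have several initial states, and accepts a tree if \emph{some} run satisfies the Büchi condition on \emph{all} branches.

\begin{theorem}[see \cite{Thomas97}]\label{thm:ordinary}
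Emptiness of ordinary Büchi tree automata is decidable in polynomial time. A non-empty automaton has an accepting run, over some tree, in which the transition used at a node depends only on the state at that node.
\end{theorem}

\section{Decidability of Emptiness for Alternating Büchi Automata}\label{sec:dec}

\begin{theorem}[\cite{FPS13,Source}]\label{thm:dec}
Under the qualitative semantics, emptiness of alternating Büchi tree automata can be decided in exponential time.
\end{theorem}

Fix such an automaton $\A$. For $a\in\Sigma$ and $P\subseteq Q\times Q$, let $\Pre_a(P)$ consist of Éloïse's states having some $a$-transition with target in $P$, and of Abélard's states all of whose $a$-transitions have their target in $P$.

We define an ordinary Büchi automaton $\N$ whose states are the pairs $(X,Y)$ with $X\subseteq Y\subseteq Q$. Informally, Éloïse has to win from the states in $Y$, and those in $X$ still owe a chance of visiting $F$. A pair is \concept{final}, that is, in the Büchi set of $\N$, if $X=\emptyset$. It is initial if it is final and $\qin\in Y$. Put $X^+=Y$ for a final pair and $X^+=X$ otherwise. There is an $a$-transition from $(X,Y)$ with target $((X_0,Y_0),(X_1,Y_1))$ when
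\begin{align}
Y&\subseteq \Pre_a(Y_0\times Y_1),\label{eq:safe}\\
X^+&\subseteq F\cup\Pre_a\bigl((X_0\times Y_1)\cup(Y_0\times X_1)\bigr).\label{eq:progress}
\end{align}

\begin{lemma}\label{lem:complete}
Every tree accepted by $\A$ is accepted by $\N$.
\end{lemma}

\begin{proof}
Let $\A$ accept $t$, and let $Y_u$ be the set of states $q$ such that Éloïse wins almost surely from $(q,u)$. An almost-surely winning strategy remains so after every history consistent with it, because that history has positive probability against some strategy of Abélard and the Büchi condition ignores prefixes. So while she follows such a strategy, any transition played at a node $u$ has its target in $Y_{u0}\times Y_{u1}$. In particular, the sets $Y_u$ satisfy~\eqref{eq:safe}.

Define $X_u^0=\emptyset$ and
\begin{equation}\label{eq:approx}
X_u^{k+1}=Y_u\cap\Bigl(F\cup\Pre_{t(u)}\bigl((X^k_{u0}\times Y_{u1})\cup(Y_{u0}\times X^k_{u1})\bigr)\Bigr).
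\end{equation}
For each $u$ these subsets of $Q$ increase with $k$, so they are eventually equal to some set $X_u$. The sets $X_u$ satisfy~\eqref{eq:approx} with the superscripts removed.

We claim that $X_u=Y_u$. Otherwise take $q\in Y_u\setminus X_u$, and let Éloïse follow an almost-surely winning strategy from $(q,u)$. Then $q\notin F$, and the target $(q_0,q_1)$ played lies outside $(X_{u0}\times Y_{u1})\cup(Y_{u0}\times X_{u1})$: this is automatic if she owns $q$, and Abélard can arrange it if he does. Since the target lies in $Y_{u0}\times Y_{u1}$, we get $q_i\in Y_{ui}\setminus X_{ui}$ for both $i$. Repeating this, Abélard avoids $F$ forever, a contradiction.

Choose $k(u)\ge1$ with $X_u^{k(u)}=Y_u$. Label each node $u$ by $(X_u^{\ell(u)},Y_u)$, where $\ell(\varepsilon)=0$ and
\[
\ell(u0)=\ell(u1)=\begin{cases}k(u)-1&\text{if }X_u^{\ell(u)}=\emptyset,\\ \ell(u)-1&\text{otherwise.}\end{cases}
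\]
In both cases the set $X^+$ at $u$ is $X_u^{\ell(u0)+1}$, so \eqref{eq:approx} gives~\eqref{eq:progress}. The labelling is therefore a run of $\N$. It is accepting because the natural number $\ell$ decreases after every non-final node.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\N$ accepts some tree, then so does $\A$.
\end{lemma}

\begin{proof}
Take a tree $t$ and a run $u\mapsto(X_u,Y_u)$ as in Theorem~\ref{thm:ordinary}, and let $K=3^{|Q|}$. Among any $K$ consecutive nodes of a branch, one is final. Otherwise a non-final state would repeat among them, and iterating the directions between its two occurrences would give a rejecting branch.

At $(q,u)$, let Éloïse pick a transition witnessing~\eqref{eq:progress} if $q\in X_u^+\setminus F$, and one witnessing~\eqref{eq:safe} otherwise. Since $X_{ui}\subseteq Y_{ui}$, every position $(q,u)$ reached has $q\in Y_u$. Moreover, if $q\in X_u^+\setminus F$ then, whoever owns $q$, with probability at least $\frac12$ the next position $(q',u')$ has $q'\in X_{u'}$. Call such a step a \emph{success}. After a success, $u'$ is not final and $q'\in X_{u'}^+$.

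After any history, the play reaches a final node $u$ in fewer than $K$ steps, and its state is then in $Y_u=X_u^+$. From there on, until $F$ is visited, each further success has conditional probability at least $\frac12$, yet $K$ successes in a row are impossible. Hence, after any history and whatever Abélard does, $F$ is visited within $2K$ steps with probability at least $2^{-K}$. The probability of never visiting $F$ after a given step is thus at most $(1-2^{-K})^j$ for every $j$, so it is $0$. Therefore $\A$ accepts $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
By the two lemmas, $\A$ is empty if and only if $\N$ is. The automaton $\N$ has $3^{|Q|}$ states and can be built in exponential time, so Theorem~\ref{thm:ordinary} applies.
\end{proof}

\section{Undecidability of Emptiness for Universal Co-Büchi Automata}\label{sec:undec}

We come to the main theorem.

\begin{theorem}[\cite{Source}]\label{thm:undec}
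Under the qualitative semantics, emptiness of universal co-Büchi tree automata is undecidable.
\end{theorem}

We first restate halting in terms of equalities between numbers of letters (Lemma~\ref{lem:balanced}). We then test these equalities with coins (Proposition~\ref{prop:coins}), and finally move to trees (Lemma~\ref{lem:trees}).

A \concept{trace} is a finite word over $\{\inc_i,\dec_i,\zero_i : i=1,2,3\}$ that begins with $\zero_1\zero_2\zero_3$. An occurrence $z$ of a letter $\zero_i$ is called a \concept{test}. It \concept{governs} the occurrences of $\inc_i$ and $\dec_i$ that follow it, up to the next $\zero_i$ or the end of the trace. Thus each increment or decrement is governed by exactly one test. Let $m_z$ and $n_z$ be the numbers of increments and of decrements governed by $z$. The trace is \concept{balanced} if $m_z=n_z$ for all its tests. Equivalently, when it is executed on three \emph{integer} counters starting at zero, counter $i$ is zero at each $\zero_i$ and at the end.

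\begin{lemma}\label{lem:balanced}
It is undecidable whether a regular set of traces contains a balanced trace.
\end{lemma}

\begin{proof}
Take a two-counter machine, which we may assume empties its counters before halting. The instruction sequences along the paths from start to halt in its control graph form a regular language. Replace each $\dec_i$ in this language, for $i=1,2$, by
\[
\dec_i\ (\dec_i\,\inc_3)^*\ \zero_i\ (\inc_i\,\dec_3)^*\ \zero_3,
\]
and add the prefix $\zero_1\zero_2\zero_3$. Suppose the displayed expression is entered with value $v$ in counter $i$ and $0$ in counter~$3$. Its two tests succeed exactly when both loops are taken $v-1$ times. This is possible if and only if $v\ge1$, and it leaves the values $v-1$ and $0$. So the resulting regular set contains a balanced trace if and only if the machine halts, and Theorem~\ref{thm:minsky} applies.
\end{proof}

\begin{proposition}\label{prop:coins}
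From a regular set $R$ of traces one can compute a coin automaton $\D$ such that $L^{=1}(\D)\ne\emptyset$ if, and only if, $R$ contains a balanced trace.
\end{proposition}

\begin{proof}
We use three new letters $\bullet$, $\$$ and $\sharp$. For a trace $x$, let $\widehat x$ be obtained by replacing each increment or decrement $a$ by $aaaa\,{\bullet}{\bullet}$. A \concept{block} is a word
\[
B=\widehat{x_1}\,\$\ \widehat{x_2}\,\$\cdots\widehat{x_k}\,\$\ \sharp\qquad\text{with }k\ge1\text{ and }x_1,\dots,x_k\in R.
\]
Let every letter of $B$ carry a coin. A test $z$ of $x_j$ \concept{selects} the $4m_z$ copies of the increments it governs if its own coin is $0$, and the $4n_z$ copies of the decrements it governs otherwise. The block is
\begin{itemize}
\item \concept{green} if the coin is $0$ at $\sharp$ and at every $\bullet$;
\item \concept{red} if the coin is $0$ at $\sharp$, at every $\$$ and at every selected letter.
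\end{itemize}
A block may have both colours, or neither.

\smallskip
\emph{The automaton.} Green blocks and red blocks form two regular languages over $\Sigma\times\bits$: to know which letters are selected, it suffices to remember the coin of the latest $\zero_i$ for each $i$. The automaton $\D$ runs deterministic finite automata for both languages and restarts them after each $\sharp$. Its state also records whether a green block has been seen and whether a red block has just ended. Let $F$ consist of the states where no green block has been seen or a red block has just ended.

Cut a word $w$ after each $\sharp$, and call \emph{blocks of $w$} those pieces that are blocks; other pieces play no role. Then $\D$ accepts $(w,c)$ if and only if at least one block of $w$ is green and only finitely many are red. Let $g(B)\le\frac12$ and $r(B)\le\frac12$ be the probabilities that $B$ is green and that it is red. Distinct pieces use disjoint coins, so Theorem~\ref{thm:bc} gives
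\begin{equation}\label{eq:series}
w\in L^{=1}(\D)\iff \sum_B g(B)=\infty\ \text{ and }\ \sum_B r(B)<\infty,
\end{equation}
where $B$ runs through the blocks of $w$, with multiplicity.

\smallskip
\emph{The ratio.} Let $z$ range over the tests of $x_1,\dots,x_k$. A test $z$ accounts for $2(m_z+n_z)$ letters $\bullet$, and distinct tests govern disjoint sets of letters. Hence
\[
g(B)=\frac12\prod_z 4^{-m_z-n_z},
\qquad
r(B)=\frac1{2^{k+1}}\prod_z\frac{16^{-m_z}+16^{-n_z}}2 .
\]
Dividing, we obtain
\begin{equation}\label{eq:ratio}
\frac{r(B)}{g(B)}=\prod_{j=1}^k\kappa(x_j),
\qquad\text{where}\qquad
\kappa(x)=\frac12\prod_{z\text{ test of }x}\frac{4^{m_z-n_z}+4^{n_z-m_z}}2 .
\end{equation}
The factor of a test is $1$ if $m_z=n_z$, and at least $\frac{17}8$ otherwise. So $\kappa(x)=\frac12$ if $x$ is balanced, and $\kappa(x)>1$ if it is not.

\smallskip
\emph{Conclusion.} If $R$ contains no balanced trace, then $r(B)>g(B)$ for every block, and no word satisfies~\eqref{eq:series}. If $x\in R$ is balanced, let $B_k=(\widehat x\,\$)^k\,\sharp$ and $N_k=1/g(B_k)$, which is an integer. By~\eqref{eq:ratio}, $N_k\,r(B_k)=2^{-k}$. For $w=B_1^{N_1}B_2^{N_2}B_3^{N_3}\cdots$, the two sums in~\eqref{eq:series} are therefore $\sum_k1=\infty$ and $\sum_k2^{-k}<\infty$, so $w\in L^{=1}(\D)$.
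\end{proof}

It remains to simulate coins on a tree. The directions of a branch cannot serve as they are, because the labels of the tree could depend on them. The adversary prevents this by masking the directions.

\begin{lemma}\label{lem:trees}
Let $\D=(Q,\qin,\delta,F)$ be a coin automaton. Let $\U$ be the universal co-Büchi tree automaton with the same $Q$, $\qin$ and $F$, and with the transitions
\[
\bigl(q,\ a,\ \delta(q,a,e),\ \delta(q,a,1\oplus e)\bigr)\qquad\text{for }q\in Q,\ a\in\Sigma,\ e\in\bits .
\]
Then $\U$ accepts some tree if, and only if, $L^{=1}(\D)\neq\emptyset$.
\end{lemma}

\begin{proof}
The runs of $\U$ over a tree $t$ are obtained by choosing a bit $e=s(u)$ at every node $u$. Along a branch $b$, the run given by $s$ is the computation of $\D$ on $(t[b],\,b\oplus s[b])$. So $\U$ accepts $t$ if and only if
\begin{equation}\label{eq:mask}
\text{for every $\bits$-tree $s$, for almost all $b$, \ $\D$ accepts }(t[b],\,b\oplus s[b]).
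\end{equation}

Let $w=w_0w_1\cdots\in L^{=1}(\D)$ and put $t(u)=w_{|u|}$, so that $t[b]=w$ for all $b$. For any $s$, the $n$-th bit of $b\oplus s[b]$ is $b_n\oplus s(b_0\cdots b_{n-1})$. Hence $b\mapsto b\oplus s[b]$ permutes the prefixes of each length, and so preserves $\mu$. This gives~\eqref{eq:mask}.

Conversely, assume~\eqref{eq:mask}. For $c\in\bits^\omega$, apply it to $s(u)=c_{|u|}$: for every $c$ and almost all $b$, the automaton $\D$ accepts $(t[b],\,b\oplus c)$. The set of pairs $(b,c)$ for which it does so is Borel. By Fubini's theorem, there is a branch $b$ such that $\D$ accepts $(t[b],\,b\oplus c)$ for almost all $c$. Since $c\mapsto b\oplus c$ preserves $\mu$, we get $t[b]\in L^{=1}(\D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Given a regular set $R$ of traces, build $\D$ by Proposition~\ref{prop:coins} and then $\U$ by Lemma~\ref{lem:trees}. The automaton $\U$ accepts some tree if and only if $R$ contains a balanced trace, which is undecidable by Lemma~\ref{lem:balanced}.
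\end{proof}

\section{Corollaries}\label{sec:cor}

Berthon et al.\ draw two consequences from Theorem~\ref{thm:undec}, and both now rest on Section~\ref{sec:undec} alone. The first concerns the extension of monadic second-order logic by the quantifier $\forall^{=1}_{\mathsf{path}}$, read ``for almost all branches''. It was also proved, by a different method, by Bojańczyk, Kelmendi and Skrzypczak~\cite{BKS19}.

\begin{corollary}[\cite{Berthon19,BKS19,Source}]
Truth of MSO$+\forall^{=1}_{\mathsf{path}}$ sentences in the infinite binary tree is undecidable.
\end{corollary}

\begin{proof}
Encode trees and runs by tuples of sets of nodes. A universal co-Büchi automaton is non-empty if and only if there is a tree such that, for every run over it, almost every branch has a node after which it sees no state of $F$. This statement is a sentence of the logic, computable from the automaton.
\end{proof}

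The second is that emptiness is undecidable for the alternating non-zero automata of Fournier and Gimbert~\cite{FG18}. These combine a sure, an almost-sure and a positive condition. Universal co-Büchi automata with qualitative semantics are a special case, in which Abélard owns every state and only the almost-sure condition is non-trivial \cite[Section~5.2]{Source}.

\section*{Conclusions}

Both sides of the decidability frontier of~\cite{Source} have short proofs from classical facts, and the two proofs show where the difference lies. A non-empty Büchi automaton accepts a tree on which $F$ is always reached within a bounded time with a probability bounded from below, so finite sets of states suffice to decide emptiness. A co-Büchi automaton can require one series to converge while another diverges. It can therefore compare arbitrarily small probabilities, and this is enough to check the computations of a counter machine.

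\end{document}
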